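\documentclass[10pt]{amsart}

\usepackage{a4,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}{\medskip\noindent{{\em Proof: }}}{\qed\medskip}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ord}{\mathrm{ord}}
\newcommand{\Len}{\mathrm{length}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MMbar}{\overline{\mathcal{M}}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{The Horikawa index and stable reduction in odd genus}
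\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study degenerations of curves of odd genus and maximal gonality. Two local indices are attached to such a degeneration. The first, due to K.~Konno, measures syzygies of the canonical algebra of the minimal regular model. The second, due to T.~Ashikaga, is formed from the monodromy and the order of contact with the Harris--Mumford divisor. We prove Ashikaga's conjecture that the two indices agree for every fiber in every odd genus. The proof gives a closed formula for Konno's index in terms of the stable reduction. This formula, and the non-negativity of the index, also hold in residue characteristic $p>(g+1)/2$, where wild ramification may occur.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:S\to T$ be a relatively minimal fibration of a smooth projective surface over a curve. Write $K_f^2$ for the self-intersection of $\omega_{S/T}$, and put $\chi_f=\deg f_*\omega_{S/T}$. This paper is about the local terms in the following \emph{slope equality}.

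\begin{thm}[Konno, \cite{Konno}]\label{konno}
Suppose that $f$ is defined over $\mathbb{C}$, and that its general fiber has odd genus $g\geq 3$ and gonality $(g+3)/2$. Then
\begin{equation}\label{slope}
K_f^2=\frac{6(g-1)}{g+1}\,\chi_f+\sum_{t\in T}\Ind(f,t),
\end{equation}
where the \emph{Horikawa index} $\Ind(f,t)$ is a non-negative rational number that depends only on the germ of $f$ at $t$.
\end{thm}

Konno assumed Green's conjecture for the general fiber. This is now known, by work of Voisin \cite{Voisin} and of Hirschowitz and Ramanan \cite{HR}. In genus three the index goes back to Reid \cite{Reid}. We refer to \cite{AK} for a survey.

The index is an alternating sum of lengths of Koszul cohomology modules of the relative canonical algebra. It is hard to evaluate from this definition, especially when the fiber is not reduced or its canonical system has base points.

One can also localize the slope equality by using the moduli space. The curves of gonality at most $(g+1)/2$ form a divisor, whose class was computed by Harris and Mumford \cite{HM}. One pulls this class back after stable reduction, and adds terms that account for the base change, such as those studied by Tan \cite{Tan}. This method was used by Ashikaga and Yoshikawa \cite{AY} to localize the signature. In \cite{Ashikaga}, Ashikaga studies genus three in detail, obtains a second index in every odd genus, and conjectures that it is equal to Konno's.

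We prove this conjecture (Corollary \ref{ashikaga}). The main step is the formula
\begin{equation}\label{main}
\Ind=\frac{6(g+3)}{g+1}\,c-e+\frac{h-1}{B}\,d+\delta_0+\sum_{i=1}^{h-1}\frac{6i(g-i)}{g+1}\,\delta_i
\end{equation}
of Theorem \ref{formula}, whose terms are defined below. For a smooth fiber, (\ref{main}) is the theorem of Hirschowitz and Ramanan, which we use. For semi-stable fibers of genus three, compare \cite{deJong}. Here the special fiber is arbitrary. Moreover, the formula holds in positive and in mixed characteristic as soon as the residue characteristic exceeds $(g+1)/2$.

\subsection{Notation} The following symbols keep their meaning in the whole paper.

$g=2h-1$, where $h\geq 2$, and $B=\binom{2h-4}{h-2}$.

$R=$ a henselian discrete valuation ring with fraction field $K$.

$k=$ the residue field of $R$, algebraically closed of characteristic $0$ or $p>h$.

$\MM\subset\MMbar=$ the stacks of smooth and of stable curves of genus $g$ over $\mathbb{Z}[1/h!]$.

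$\Delta_0,\ldots,\Delta_{h-1}=$ the boundary divisors of $\MMbar$.

$\DD=$ the reduced closure in $\MMbar$ of the locus of smooth curves of characteristic zero and gonality at most $h$. This is an irreducible divisor.

$X=$ a smooth, projective, geometrically connected curve of genus $g$ over $K$ whose moduli point is not in $\DD$. This condition holds if $X_{\overline K}$ has gonality $h+1$, since the locus of gonality at most $h$ is closed in $\MM$.

$\XX=$ the minimal regular model of $X$ over $R$.

$\omega=\omega_{\XX/R}$, and $V=H^0(\XX,\omega)$.

\subsection{Konno's index}
Let $C^{\bullet}$ be the Koszul complex with terms
$$ C^j=\textstyle\bigwedge^{h-j}V\otimes_R H^0(\XX,\omega^{j}),\qquad 0\leq j\leq h. $$
It becomes exact over $K$ (see Proposition \ref{interior}), and the Horikawa index is
$$ \Ind(X)=\frac{1}{B}\sum_{j}(-1)^j\,\Len_R H^j(C^{\bullet}). $$

\subsection{Invariants of the stable reduction}\label{invariants}
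Choose a finite separable extension $L/K$, of degree $n$, such that $X_L$ has a stable model $\YY$ over the valuation ring $R_L$ of $L$. Let $\mu:\Spec(R_L)\to\MMbar$ be the moduli map. We put
$$ d(X)=\frac1n\,\Len(\mu^*\DD),\qquad \delta_i(X)=\frac1n\,\Len(\mu^*\Delta_i). $$
So $n\delta_i(X)$ is the sum of the thicknesses of the nodes of type $i$ of $\YY$.

Both $V\otimes_RR_L$ and $V_L=H^0(\YY,\omega_{\YY/R_L})$ are lattices in $H^0(X_L,\omega_{X_L})$. We define $c(X)$ by
\begin{equation}\label{defc}
\det V_L=\mathfrak{m}_L^{\,n\,c(X)}\cdot\det(V\otimes_RR_L).
\end{equation}
Over $\mathbb{C}$, this is the number denoted $\chi_F$ in \cite{Tan}. None of these invariants depends on $L$. Finally, let
$$ e(X)=\chi_{\mathrm{top}}(\XX_k)-(2-2g)+\mathrm{Sw}\,H^1(X_{\overline K},\mathbb{Q}_{\ell}) $$
be the negative of the Artin conductor of $\XX$. The Swan term is zero in residue characteristic zero.

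\subsection{Ashikaga's conjecture}\label{conjecture}
Let $R=\mathbb{C}\{t\}$, so that $\XX$ is a holomorphic fiber germ. We write $\overline{\Ind}(X)$ for the index in \cite{Ashikaga}, Proposition 8.6. We shall not need its explicit expression, but only the following properties.
\begin{enumerate}
\item It is a function of the monodromy of the germ and of the orbifold intersection number $d(X)$.
\item Smooth fibers of gonality $h+1$ contribute zero.
\item Equation (\ref{slope}) holds with $\overline{\Ind}$ in place of $\Ind$.
\end{enumerate}

\begin{conj}[\cite{Ashikaga}, Section 8]\label{conj}
In every odd genus, $\overline{\Ind}(X)$ is non-negative. More precisely, $\overline{\Ind}(X)=\Ind(X)$.
\end{conj}

\subsection{Overview}
The paper is organized as follows.

$\bullet$ In Section 2, we express $\Ind(X)$ as the order of a section of a line bundle whose formation commutes with base change.

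$\bullet$ In Section 3, we multiply this section by a power of the discriminant. The result is a modular form, and we determine its divisor on $\MMbar$.

$\bullet$ In Section 4, we show that $\Ind(X)\geq 0$ in all the residue characteristics considered.

$\bullet$ In Section 5, we evaluate the modular form on the regular model and on the stable model. This gives (\ref{main}).

$\bullet$ In Section 6, we show that at most one index has the three properties above, and we deduce Conjecture \ref{conj}.

\section{The determinant of the Koszul complex}

\subsection{Setup}
We use determinants of perfect complexes as in \cite{KM}. The canonical isomorphisms below are well defined up to sign. Since only divisors of sections will matter, we ignore these signs. They disappear if all line bundles are squared.

\begin{dfn}
A flat projective family $\pi:\mathcal{C}\to T$ of Gorenstein curves of arithmetic genus $g$ is \emph{good} if the trace map $R^1\pi_*\omega_{\pi}\to\OO_T$ is an isomorphism, and $R^1\pi_*\omega_{\pi}^j=0$ for $j\geq2$.
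\end{dfn}

For a good family and $j\geq1$, the sheaf $\pi_*\omega_\pi^j$ is locally free and commutes with base change. Its rank is $r_1=g$ for $j=1$, and $r_j=(2j-1)(g-1)$ for $j\geq2$. Put $r_0=1$. We then have a Koszul complex $C^{\bullet}_{\pi}$ of vector bundles on $T$, defined as in the introduction, with $C^0_{\pi}=\bigwedge^h\pi_*\omega_\pi$. We write
$$ \lambda=\det\pi_*\omega_\pi=\det R\pi_*\omega_\pi,\qquad \kappa=\langle\omega_\pi,\omega_\pi\rangle, $$
where the bracket is Deligne's pairing \cite{Deligne}.

\begin{lemma}\label{good}
The model $\XX/R$ is a good family.
\end{lemma}
\begin{pf}
Put $F=\XX_k$. The greatest common divisor of the multiplicities of $F$ divides $\omega\cdot F=4(h-1)$, so it is invertible in $k$. By \cite{Raynaud}, Th\'eor\`eme 7.2.1, this implies that $\XX/R$ is cohomologically flat. Hence $H^1(\XX,\OO_{\XX})$ is free, and duality shows that the trace $H^1(\XX,\omega)\to R$ is an isomorphism.

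Let $j\geq2$. By Nakayama's lemma and duality on $F$, it is enough to prove that $H^0(F,\omega^{1-j})=0$. Suppose that $s$ is a non-zero section. Write $F=F_1+F_2$, where $F_1$ is the largest subdivisor on which $s$ vanishes. Then $F_2>0$, and $s$ induces an injection $\OO_{F_2}\to\omega^{1-j}(-F_1)|_{F_2}$ with cokernel of finite length. Therefore
$$ 0\leq(1-j)\,\omega\cdot F_2-F_1\cdot F_2=(1-j)\,\omega\cdot F_2+F_2^2. $$
Both terms on the right are non-positive, the first because $\XX$ is minimal. So both are zero. But $F_2^2=0$ makes $F_2$ a positive rational multiple of $F$, and then $\omega\cdot F_2>0$. This is a contradiction.
\end{pf}

\subsection{Binomial sums}

\begin{lemma}\label{binomial}
The following identities hold.
\begin{enumerate}
\item $\sum_{j\geq0}(-1)^j\binom{g}{h-j}\binom j2=B$.
\item $\sum_{j\geq0}(-1)^j\binom{g}{h-j}\,j=-\frac{2h-3}{h-1}B$.
\item $\sum_{j\geq0}(-1)^j\binom{g}{h-j}\,r_j=0$.
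\item $\sum_{j\geq0}(-1)^j\binom{g-1}{h-j-1}r_j+\sum_{j\geq1}(-1)^j\binom{g}{h-j}=-\frac{6(h-1)}{h}B$.
\end{enumerate}
\end{lemma}
\begin{pf}
For any sequence $(a_j)$, the sum $\sum(-1)^j\binom{u}{v-j}a_j$ is the coefficient of $x^v$ in $(1+x)^u\sum a_j(-x)^j$. We have
$$ \sum\tbinom j2(-x)^j=\frac{x^2}{(1+x)^3},\qquad \sum j(-x)^j=\frac{-x}{(1+x)^2}, $$
$$ \sum r_j(-x)^j=\frac{1-(g-2)x+(g-2)x^2-x^3}{(1+x)^2}. $$
So the first two sums are $\binom{g-3}{h-2}$ and $-\binom{g-2}{h-1}$, which gives (1) and (2). The third sum is
$$ \tbinom{g-2}{h}-\tbinom{g-2}{h-3}-(g-2)\left(\tbinom{g-2}{h-1}-\tbinom{g-2}{h-2}\right), $$
and this vanishes because $g-2=2h-3$. With $m=h-2$, the left hand side of (4) is
$$ \tbinom{2m}{m+1}-(2m+1)\tbinom{2m}{m}+(2m+1)\tbinom{2m}{m-1}-\tbinom{2m}{m-2}-\tbinom{2m+2}{m+1}. $$
After division by $B=\binom{2m}{m}$, this becomes
$$ \frac{m}{m+1}-\frac{2m+1}{m+1}-\frac{m(m-1)}{(m+1)(m+2)}-\frac{2(2m+1)}{m+1}=-\frac{6(m+1)}{m+2}, $$
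as claimed.
\end{pf}

By (4), the numbers
$$ b=\frac{6(h-1)}{h}B\qquad\text{and}\qquad a=12B-b=\frac{6(h+1)}{h}B $$
are integers.

\subsection{The section $\sigma$}

\begin{prop}\label{det}
For every good family there is a canonical isomorphism
$$ \det C^{\bullet}_{\pi}:=\bigotimes_j(\det C^j_{\pi})^{(-1)^j}\cong\kappa^{B}\otimes\lambda^{-b}, $$
compatible with base change.
\end{prop}
\begin{pf}
Write $D(P)=\det R\pi_*P$ for a line bundle $P$. Deligne's pairing is bimultiplicative, and satisfies
$$ \langle P,Q\rangle\cong D(P\otimes Q)\otimes D(P)^{-1}\otimes D(Q)^{-1}\otimes D(\OO). $$
Duality gives $D(\OO)\cong D(\omega_\pi)=\lambda$. Thus $D(\omega_\pi^{j+1})\cong D(\omega_\pi^j)\otimes\kappa^j$, and by induction
$$ \det\pi_*\omega_\pi^j\cong\lambda\otimes\kappa^{\binom j2}\qquad(j\geq1). $$
The determinant of $\bigwedge^{i}\pi_*\omega_\pi$ is $\lambda^{\binom{g-1}{i-1}}$. Hence $\det C^0_\pi\cong\lambda^{\binom{g-1}{h-1}}$, and for $j\geq1$ we get
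$$ \det C^j_\pi\cong\lambda^{r_j\binom{g-1}{h-j-1}}\otimes\bigl(\lambda\otimes\kappa^{\binom j2}\bigr)^{\binom{g}{h-j}}. $$
All these isomorphisms commute with base change. We conclude by parts (1) and (4) of Lemma \ref{binomial}.
\end{pf}

The determinant of an exact complex is canonically trivial. So Proposition \ref{det} provides a nowhere vanishing section $\sigma$ of $\kappa^B\otimes\lambda^{-b}$ on the open set where $C^{\bullet}_\pi$ is exact. This section commutes with base change.

For a bounded complex of finite free $R$-modules that is exact over $K$, the order of the canonical section is the alternating sum of the lengths of the cohomology modules. Indeed, such a complex is a direct sum of shifts of complexes $R\to R$, and for these the statement is clear. Since $C^{\bullet}\otimes K$ is exact by Proposition \ref{interior} below, Lemma \ref{good} gives
\begin{equation}\label{ordsigma}
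\Ord_{\XX}(\sigma)=B\cdot\Ind(X).
\end{equation}
Here $\Ord_{\XX}$ denotes the order with respect to the lattice defined by the model $\XX$. The section itself depends only on the generic fiber $X$.

\section{A modular form}

\subsection{The Harris--Mumford divisor}
The main computation of \cite{HM} is the relation
\begin{equation}\label{hm}
(h-1)\,\DD\sim a\lambda-B\sum_{i=0}^{h-1}\beta_i\Delta_i
\end{equation}
in $\mathrm{Pic}(\MMbar_{\mathbb{C}})\otimes\mathbb{Q}$, where
$$ \beta_0=1,\qquad\beta_i=\frac{3i(g-i)}{h}\quad(i\geq1). $$
All divisors are taken on the stack. For example, $\DD\sim9\lambda-\Delta_0-3\Delta_1$ when $g=3$.

We now apply Section 2 to the universal smooth curve. In characteristic zero, the next result and its proof are due to Hirschowitz and Ramanan \cite{HR}, given Voisin's theorem.

\begin{prop}\label{interior}
On $\MM$, the Koszul complex is exact precisely outside $\DD$, and $\Div(\sigma)=(h-1)\,\DD|_{\MM}$.
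\end{prop}
\begin{pf}
For a smooth curve over a field, the $j$-th cohomology group of the complex is the Koszul cohomology group $K_{h-j,j}$ of the canonical bundle. It is zero for $j=0$. By Green's duality theorem \cite{Green}, whose proof does not depend on the characteristic, $K_{h-j,j}$ is dual to $K_{h+j-3,3-j}$. So it is also zero for $j\geq3$.

By Lemma \ref{binomial} (3), the complex is therefore locally on $\MM$ quasi-isomorphic to a map between two bundles of equal rank, placed in degrees $1$ and $2$. The section $\sigma$ is the determinant of this map. Thus $\sigma$ is regular, and it vanishes exactly where $K_{h-1,1}\neq0$.

The generic curve has $K_{h-1,1}=0$. In characteristic zero this is proved in \cite{Voisin}. In characteristic $p\geq(g+2)/2$, that is, for $p>h$, it is proved in \cite{AFPRW}. The fibers of $\MM$ over $\mathbb{Z}[1/h!]$ are irreducible \cite{DM}, so $\Div(\sigma)$ has no vertical component. It remains to compute this divisor over $\mathbb{C}$.

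The canonical image of a general curve in $\DD$ lies on a rational normal scroll of degree $h$ and codimension $h-1$. The last term in the Eagon--Northcott resolution of the scroll gives $\dim K_{h-1,1}\geq h-1$. Hence $\Div(\sigma)-(h-1)\DD$ is effective on $\MM_{\mathbb{C}}$. Since $\kappa\sim12\lambda$ there, (\ref{hm}) shows that a multiple of this divisor is the divisor of a regular function. For $g\geq3$ such a function is constant, because the boundary of the Satake compactification has codimension at least two.
\end{pf}

\subsection{The discriminant}
Mumford's isomorphism $\det\pi_*\omega_\pi^2\cong\lambda^{13}$ for smooth curves is defined over $\mathbb{Z}$. We regard it as a nowhere vanishing section $\Disc$ of $\lambda^{12}\otimes\kappa^{-1}$ on $\MM$. T.~Saito's conductor formula \cite{Saito} states that, on a regular model, the order of this section is the negative of the Artin conductor. So we have
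\begin{equation}\label{orddisc}
\Ord_{\XX}(\Disc)=e(X).
\end{equation}

\begin{dfn}
We denote by $\varphi$ the section $\sigma\otimes\Disc^{B}$ of $\lambda^{a}$ on $\MM$. We view it as a rational section of $\lambda^a$ on $\MMbar$.
\end{dfn}

\begin{prop}\label{divphi}
On $\MMbar$, we have
$$ \Div(\varphi)=(h-1)\,\DD+B\sum_{i=0}^{h-1}\beta_i\Delta_i. $$
\end{prop}
\begin{pf}
By Proposition \ref{interior}, we can write $\Div(\varphi)=(h-1)\DD+\sum n_i\Delta_i$ with integers $n_i$. The $\Delta_i$ are flat over $\mathbb{Z}[1/h!]$, so the $n_i$ can be computed over $\mathbb{C}$. The class of $\Div(\varphi)$ is $a\lambda$, and the classes of the $\Delta_i$ are linearly independent \cite{AC}. Comparison with (\ref{hm}) gives $n_i=B\beta_i$.
\end{pf}

\section{Non-negativity}

Over $\mathbb{C}$, the inequality $\Ind(X)\geq0$ is part of Konno's theorem. In this section we give a proof that covers all our residue characteristics. As in \cite{Konno}, the point is to control the base locus of the canonical system.

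\subsection{The kernel bundle}
The evaluation map $V\otimes\OO_{\XX}\to\omega$ is surjective on the generic fiber. Its image is therefore $\mathcal{I}_W\otimes N$, where $N=\omega(-Z)$, the divisor $Z$ is effective and vertical, and $W$ is a finite subscheme supported in $\XX_k$. Both $\omega$ and $N$ have non-negative degree on every component of $\XX_k$.

The kernel $M$ of the evaluation map is a reflexive sheaf on a regular surface. So it is locally free, of rank $2h-2$, and $\det M\cong\det V\otimes N^{-1}$. Put
$$ E=\textstyle\bigwedge^{h-1}M\otimes N\ \subset\ \bigwedge^{h-1}V\otimes\omega. $$

The first differential $\partial:\bigwedge^hV\to\bigwedge^{h-1}V\otimes V$ of $C^{\bullet}$ is a split injection. Indeed, in the bases induced by a basis of $V$, it sends distinct basis vectors to vectors with disjoint supports and coefficients $\pm1$.

\begin{lemma}\label{alpha}
The map $\alpha:H^1(\XX,E)\to\bigwedge^{h-1}V\otimes H^1(\XX,\omega)=\bigwedge^{h-1}V$ is surjective.
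\end{lemma}
\begin{pf}
It is enough to show that the transpose of $\alpha$ is a split injection. By duality, this transpose is the restriction map $\bigwedge^{h-1}V^{\vee}\to H^0(\XX,E^{\vee}\otimes\omega)$. Fix a generator of $\det V$. Exterior multiplication then gives isomorphisms
$$ \textstyle\bigwedge^{h-1}V^{\vee}\cong\bigwedge^hV,\qquad E^{\vee}\otimes\omega\cong\bigwedge^{h-1}M\otimes\omega. $$
The composition
$$ \textstyle\bigwedge^hV\to H^0(\XX,\bigwedge^{h-1}M\otimes\omega)\subset\bigwedge^{h-1}V\otimes V $$
is $\pm\partial$. This can be checked at the generic point of $\XX$, by completing a basis of $M$ to a basis of $V\otimes\OO_{\XX}$. Since $\partial$ is a split injection, so is the first map in the composition.
\end{pf}

\subsection{Two complexes of sheaves}
For $P=N$ and $P=\omega$, let $\KK(P)$ be the Koszul complex
$$ \textstyle\bigwedge^{h-1}V\otimes P\to\bigwedge^{h-2}V\otimes P^2\to\cdots\to P^h, $$
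placed in degrees $1,\ldots,h$. Outside $W$, the complex $\KK(N)$ is a resolution of $E$. The kernel of its first differential is reflexive, so it equals $E$ everywhere. We obtain inclusions of complexes
$$ E[-1]\subset\KK(N)\subset\KK(\omega). $$
The cohomology sheaves of $Q=\KK(\omega)/E[-1]$ are supported in $\XX_k$. For such a complex we write $\chi(Q)=\sum(-1)^j\Len_R\HH^j(\XX,Q)$.

\begin{lemma}\label{chiQ}
We have $\chi(Q)\geq0$, with equality only if $Z=0$ and $W=\emptyset$.
\end{lemma}
\begin{pf}
The term of degree $j$ in $\KK(\omega)/\KK(N)$ is $\bigwedge^{h-j}V\otimes\omega^j|_{jZ}$. By Riemann--Roch and adjunction,
$$ \chi(\omega^j|_{jZ})=j^2\,\omega\cdot Z-\tfrac12(j^2Z^2+j\,\omega\cdot Z)=\tbinom j2(\omega\cdot Z+N\cdot Z)+\tfrac j2\,N\cdot Z. $$
Parts (1) and (2) of Lemma \ref{binomial} now give
$$ \chi\bigl(\KK(\omega)/\KK(N)\bigr)=B\Bigl(\omega\cdot Z+\frac{N\cdot Z}{g-1}\Bigr)\geq0. $$
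If this number is zero, then $\omega\cdot Z=Z^2=0$. As in the proof of Lemma \ref{good}, it follows that $Z=0$.

Consider next $\KK(N)/E[-1]$, whose cohomology is supported in $W$. Let $w\in W$. After trivializing $N$ near $w$, a basis of $V$ gives $g$ elements of $\OO_{\XX,w}$ that generate an ideal of finite colength. Let $l_i$ be the length of their $i$-th Koszul homology module. The point $w$ contributes $\sum_{j=2}^h(-1)^jl_{h-j}$ to the Euler characteristic. Since $g>2=\dim\OO_{\XX,w}$, we have $\sum_i(-1)^il_i=0$. So the contribution of $w$ is the partial Euler characteristic
$$ l_{h-1}-l_h+l_{h+1}-\cdots. $$
By theorems of Serre and Lichtenbaum (\cite{Serre}, Appendix II, and \cite{Lichtenbaum}), this sum is non-negative, and it vanishes only if $l_i=0$ for all $i\geq h-1$. But $l_{g-2}\neq0$ because $\OO_{\XX,w}$ has depth two, and $g-2\geq h-1$. Thus every point of $W$ contributes a positive amount.
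\end{pf}

\begin{prop}\label{positive}
We have $\Ind(X)\geq0$. Equality holds if and only if $C^{\bullet}$ is exact, and in that case $\omega$ is generated by its global sections.
\end{prop}
\begin{pf}
We have $H^0(C^{\bullet})=0$. The module $H^1(C^{\bullet})$ is a torsion submodule of the free module $C^1/\partial C^0$, so it is also zero.

By Lemma \ref{good}, only the first term of $\KK=\KK(\omega)$ has higher cohomology. The hypercohomology spectral sequence therefore gives $\HH^1(\KK)=\bigwedge^hV$, isomorphisms $H^j(C^{\bullet})\cong\HH^j(\KK)$ for $j\geq4$, and an exact sequence
$$ 0\to H^2(C^{\bullet})\to\HH^2(\KK)\xrightarrow{\ \alpha'\ }\textstyle\bigwedge^{h-1}V\to H^3(C^{\bullet})\to\HH^3(\KK)\to0. $$
The composition of $\alpha'$ with $H^1(E)\to\HH^2(\KK)$ is $\alpha$. By Lemma \ref{alpha}, $\alpha'$ is surjective. As $H^j(E)=0$ for $j\geq2$, we get
$$ H^j(C^{\bullet})\cong\HH^j(\KK)\cong\HH^j(Q)\qquad(j\geq3). $$

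The map $\partial$ factors through $H^0(E)$, so $H^0(E)\to\HH^1(\KK)$ is bijective. The long exact sequence of $Q$ thus contains
$$ 0\to\HH^1(Q)\to H^1(E)\to\HH^2(\KK)\to\HH^2(Q)\to0. $$
Passing to the kernels of the surjections $\alpha$ and $\alpha'$, we obtain the exact sequence
$$ 0\to\HH^1(Q)\to\ker\alpha\to H^2(C^{\bullet})\to\HH^2(Q)\to0. $$
Consequently
$$ B\cdot\Ind(X)=\Len_R(\ker\alpha)+\chi(Q), $$
which is non-negative by Lemma \ref{chiQ}.

If $\Ind(X)=0$, then $Z=0$ and $W=\emptyset$, so $\omega$ is globally generated and $Q$ is exact. Also $\ker\alpha=0$. Hence $C^{\bullet}$ is exact. The converse is immediate from the definition.
\end{pf}

\section{The index in terms of the stable reduction}

\subsection{}
We can now prove the first main result. The invariants in the statement are those of Section \ref{invariants}.

\begin{thm}\label{formula}
Let $R$ be a henselian discrete valuation ring whose residue field is algebraically closed of characteristic $0$ or $p>h$. Let $X/K$ be a smooth, projective, geometrically connected curve of genus $g=2h-1\geq3$ that does not lie in $\DD$. Then
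$$ \Ind(X)=\frac{6(g+3)}{g+1}\,c(X)-e(X)+\frac{h-1}{B}\,d(X)+\delta_0(X)+\sum_{i=1}^{h-1}\frac{6i(g-i)}{g+1}\,\delta_i(X), $$
and this number is non-negative.
\end{thm}
\begin{pf}
The value of $\varphi$ at $X$ is a non-zero element of $(\det H^0(X,\omega_X))^{a}$. We compute its order with respect to two lattices.

On the regular model, Equations (\ref{ordsigma}) and (\ref{orddisc}) give
$$ \Ord_{\XX}(\varphi)=B\bigl(\Ind(X)+e(X)\bigr). $$
On the stable model $\YY/R_L$, we pull back Proposition \ref{divphi} along the moduli map. Using the normalized valuation of $L$, we find
$$ \frac1n\,\Ord_{\YY}(\varphi)=(h-1)\,d(X)+B\sum_{i=0}^{h-1}\beta_i\,\delta_i(X). $$
The two lattices are $(\det V)^a$ and $(\det V_L)^a$. By (\ref{defc}), the two orders are related by
$$ \frac1n\,\Ord_{\YY}(\varphi)=\Ord_{\XX}(\varphi)-a\,c(X). $$
The formula follows from these three equations, since $a/B=6(g+3)/(g+1)$. Non-negativity is Proposition \ref{positive}.
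\end{pf}

\subsection{}
Nothing was assumed about the ramification of $L/K$, and it can be wild when $h<p\leq2g+1$. We record two consequences.

\begin{cor}
If $X$ has potentially good reduction, and the reduction has gonality $h+1$, then
$$ e(X)\leq\frac{6(g+3)}{g+1}\,c(X). $$
\end{cor}
\begin{pf}
In this case $d(X)$ and all the $\delta_i(X)$ are zero.
\end{pf}

\begin{cor}\label{global}
Let $f:S\to T$ be a relatively minimal fibration over an algebraically closed field of characteristic $0$ or $p>h$. Suppose that the geometric generic fiber is smooth, of genus $g$ and gonality $h+1$. Then (\ref{slope}) holds, with local terms given by Theorem \ref{formula}. In particular,
$$ K_f^2\geq\frac{6(g-1)}{g+1}\,\chi_f, $$
with equality if and only if the Koszul complex of $f$ is exact on $T$.
\end{cor}
\begin{pf}
The family $f$ is good by Lemma \ref{good}. The rational section $\sigma$ belongs to a line bundle on $T$ of degree $BK_f^2-b\chi_f$, and its local orders are given by (\ref{ordsigma}). This proves (\ref{slope}). The rest follows from Proposition \ref{positive}.
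\end{pf}

\subsection{Examples}
Let $R=\mathbb{C}\{t\}$.

(1) Suppose that $\XX_k$ is stable with a single node, and does not lie in $\DD$. Then $c=d=0$ and $e=1$. The index is $0$ if the node is non-separating, and it is $6i(g-i)/(g+1)-1$ if the node has type $i\geq1$.

(2) Suppose that $\XX_k$ is integral, and that its only singularity is an ordinary cusp. Then $e=2$ and $c=\delta_1=1/6$. The corresponding three terms cancel, and $\Ind=(h-1)d/B$.

(3) Suppose that $\XX_k$ is a multiple of a smooth curve of genus $\gamma$. Then $e=2(g-\gamma)$ and $c=(g-\gamma)/2$, so
$$ \Ind=\frac{(g-\gamma)(g+7)}{g+1}+\frac{h-1}{B}\,d. $$
For $g=3$ and $\gamma=2$, the stable reduction is an \'etale double cover of a curve of genus two. It is hyperelliptic, so $d\geq1/2$ and $\Ind\geq3$.

\section{Uniqueness of the index}

In this section the ground field is $\mathbb{C}$, and $R=\mathbb{C}\{t\}$. A \emph{germ} is a curve $X/K$ as above, or equivalently its relatively minimal model over a small disc. We call the germ \emph{ordinary} if its central fiber is smooth and not in $\DD$.

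A small positively oriented circle around $t=0$ defines a free homotopy class $\ell(X)$ of loops in the orbifold $\MM_{\mathbb{C}}-\DD$. This class determines the monodromy of $X$, which is a conjugacy class in the mapping class group.

\begin{dfn}\label{localindex}
A \emph{local index} is a real-valued function $I$ on germs such that
\begin{enumerate}
\item $I(X)$ depends only on $\ell(X)$ and $d(X)$,
\item $I$ vanishes on ordinary germs,
\item Equation (\ref{slope}) holds with $I$ in place of $\Ind$, for all fibrations as in Theorem \ref{konno}.
\end{enumerate}
\end{dfn}

\subsection{}
Property (1) is not apparent for an invariant defined by syzygies. It is a consequence of Theorem \ref{formula}.

\begin{prop}\label{topological}
The number $\Ind(X)$ depends only on the monodromy of $X$ and on $d(X)$. In particular, $\Ind$ is a local index.
\end{prop}
\begin{pf}
By Theorem \ref{formula}, we must show that the monodromy determines $e$, $c$ and the $\delta_i$. By the theorem of Matsumoto and Montesinos \cite{MM}, it determines the topological type of the relatively minimal germ, and hence $e(X)$.

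Let $t=s^n$ be the minimal base change that gives stable reduction, and let $Y$ be the stable fiber. Then $n$ is the least positive integer such that the $n$-th power of the monodromy is a product of Dehn twists along disjoint curves. These curves are the vanishing cycles of $Y$, and the exponents are the thicknesses of the nodes. So the $\delta_i(X)$ are determined. The action of $\boldsymbol{\mu}_n$ on $Y$ is the periodic map obtained from the monodromy by pinching these curves. Its topological type determines the character of $\boldsymbol{\mu}_n$ on $H^0(Y,\omega_Y)$, by the residue sequence and the Chevalley--Weil formula on the normalization of $Y$.

This character determines $c(X)$. Indeed, $\YY/\boldsymbol{\mu}_n$ has rational singularities, so its resolutions have the same holomorphic $2$-forms as its smooth locus. Hence $V\,dt=(V_L\,ds)^{\boldsymbol{\mu}_n}$. Choose a basis $\eta_1,\ldots,\eta_g$ of $V_L$ consisting of eigenvectors, and let $0\leq a_i<n$ be such that $s^{a_i}\eta_i\wedge ds$ is invariant. Then the elements $s^{a_i-n+1}\eta_i$ form a basis of $V$, and $c(X)=\sum(n-1-a_i)/n$.

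Property (2) of Definition \ref{localindex} follows from Proposition \ref{interior}, and property (3) from Corollary \ref{global}.
\end{pf}

\subsection{A parameter space}
To compare two local indices, we realize their values on complete fibrations. Globalization was used for a similar purpose by Terasoma \cite{Terasoma} for hyperelliptic fibrations, and by Enokizono \cite{Enokizono} for fibrations in plane curves. In our version, the difference of two indices becomes a divisor on a compactified parameter space.

Let $H$ be the smooth irreducible variety that parametrizes tricanonically embedded smooth curves of genus $g$. Let $H_{\DD}\subset H$ be the inverse image of $\DD$, and put
$$ U=(H-H_{\DD})\times\mathbb{P}^1. $$
The variety $U$ carries a family of smooth curves, pulled back from $H$.

\begin{lemma}\label{H1}
We have $H^1(U,\mathbb{R})=0$.
\end{lemma}
\begin{pf}
The map $H\to\MM_{\mathbb{C}}$ is a principal bundle under a projective linear group, which is connected and has finite fundamental group. So, with real coefficients, $H^1(H)=H^1(\MM_{\mathbb{C}})$ and $H^2(\MM_{\mathbb{C}})\to H^2(H)$ is injective. The mapping class group is perfect for $g\geq3$ \cite{Powell}, and therefore $H^1(H)=0$.

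The divisor $H_{\DD}$ is irreducible, and by (\ref{hm}) its class is a positive multiple of $\lambda$. The class $\lambda$ is non-zero in $H^2(\MM_{\mathbb{C}})$, since it has positive degree on the complete curves that the moduli space contains for $g\geq3$. The exact sequence
$$ H^1(H)\to H^1(H-H_{\DD})\to\mathbb{R}\cdot[H_{\DD}]\to H^2(H) $$
now shows that $H^1(H-H_{\DD})=0$.
\end{pf}

\subsection{}
The second main result is the following.

\begin{thm}\label{unique}
Konno's index is the only local index.
\end{thm}
\begin{pf}
Let $I$ be a local index, and put $J=I-\Ind$. By Proposition \ref{topological}, the function $J$ has properties (1) and (2) of Definition \ref{localindex}, and its sum over the fibers of a complete fibration is zero. Let $X$ be a germ that is not ordinary. We must show that $J(X)=0$.

Choose a smooth projective compactification $\overline U$ of $U$ such that the boundary $\partial U=\overline U-U$ is a divisor, and such that the moduli map extends to a morphism from $\overline U$ to the coarse space of $\MMbar_{\mathbb{C}}$. A basis of $H^0(X,\omega_X^3)$ and the function $t$ define a $K$-point of $U$. It extends to a holomorphic arc $u$ in $\overline U$, and $u(0)\in\partial U$ because $X$ is not ordinary. The arc is an embedding, since its last coordinate is $t$.

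Blow up the point $u(0)$ and lift the arc. The lift is transverse to the exceptional divisor, and its order of contact with each old boundary component through $u(0)$ has dropped. After finitely many such steps, we may assume that $u$ meets $\partial U$ transversally at a smooth point. These blow-ups do not change $U$.

Let $\Gamma$ be an irreducible component of $\partial U$. Consider all arcs that meet $\Gamma$ transversally at a smooth point of $\partial U$. The set of such points is connected, so the boundary loops of these arcs are freely homotopic in $U$. Thus the corresponding germs have the same class $\ell$. They also have the same number $d$. Indeed, $\DD$ descends to a $\mathbb{Q}$-Cartier divisor on the coarse moduli space. Its pullback to $\overline U$ is supported in $\partial U$, and $d$ is the coefficient of $\Gamma$ in this pullback. It follows that $J$ takes a single value $J(\Gamma)$ on all these germs. Put
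$$ G=\sum_{\Gamma}J(\Gamma)\,\Gamma. $$
By construction, $J(X)$ is one of the coefficients of $G$.

Let $m=\dim\overline U$, and let $A_1,\ldots,A_{m-1}$ be very ample divisors on $\overline U$. General members of their linear systems intersect in a smooth connected curve $T$ that meets $\partial U$ transversally at smooth points. The family over $T\cap U$ extends to a relatively minimal fibration over $T$, and its germs at the points of $T\cap U$ are ordinary. The sum of $J$ over its fibers is therefore $G\cdot T$. Hence
$$ G\cdot A_1\cdots A_{m-1}=0. $$
Very ample classes span the real N\'eron--Severi space. So for a very ample $A$ we obtain $G\cdot A^{m-1}=G^2\cdot A^{m-2}=0$. By the Hodge index theorem, the class of $G$ in $H^2(\overline U,\mathbb{R})$ is zero.

On the other hand, Lemma \ref{H1} and the exact sequence
$$ H^1(U,\mathbb{R})\to\bigoplus_{\Gamma}\mathbb{R}\cdot[\Gamma]\to H^2(\overline U,\mathbb{R}) $$
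show that the classes of the boundary components are linearly independent. All the coefficients of $G$ are thus zero, and $J(X)=0$.
\end{pf}

\begin{cor}\label{ashikaga}
Conjecture \ref{conj} is true. For every odd $g\geq3$ and every germ $X$ of genus $g$ whose general fiber has maximal gonality, we have
$$ \overline{\Ind}(X)=\Ind(X)\geq0, $$
and the common value is given by Theorem \ref{formula}.
\end{cor}
\begin{pf}
The three properties in Section \ref{conjecture} show that $\overline{\Ind}$ is a local index. We apply Theorem \ref{unique} and Proposition \ref{positive}.
\end{pf}

\begin{rmk}
Noether's formula gives $12\chi_f=K_f^2+\sum e$, and the signature of $S$ is $4\chi_f-\sum e$. A local index $I$ is therefore equivalent to the local signature
$$ \frac{2(g+1)}{3(g+3)}\,(I+e)-e. $$
So Theorem \ref{unique} also shows that there is exactly one local signature for fibrations of odd genus and maximal gonality that has properties (1) and (2) of Definition \ref{localindex}.
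\end{rmk}

\end{document}
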